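\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\begin{frontmatter}
\title{Deciding the existence of telescopers on planar foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $y(x,h)$ be the general solution of a rational equation $y'=F(x,y)$ without rational first integral, and let $G$ be rational. We give a necessary and sufficient condition for $\int G(x,y(x,h))dx$ to be differentially algebraic in $h$. It sharpens the structure theorem of Combot, and corrects it by adding one missing integral, $\ln\partial_hy$. We then decide this condition, and compute minimal telescopers, with no a priori bound on order or degree. This is unconditional for all equations with a Liouvillian first integral, and for all other equations outside an effectively recognizable exceptional class. On that class, the problem for linear families of integrands is proved equivalent to computing Darboux polynomials, which remains open. As an application, we decide the solvability of planar rational vector fields without rational first integral.
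\end{abstract}
\end{frontmatter}

\section{Introduction}

We study integrals of rational functions along the solutions of
\begin{equation}\label{ode}
y'=F(x,y),\qquad F\in K=\C(x,y).
\end{equation}
Put $D=\partial_x+F\partial_y$. As in \cite{Combot}, \textbf{equation \eqref{ode} is assumed throughout to have no rational first integral}. Write $F=F_1/F_0$ in lowest terms, with $d=\max(\deg F_0,\deg F_1)$. A \emph{Darboux polynomial} is an irreducible $f$ dividing $F_0Df$. Up to scalars there are finitely many \cite{Jou}. We distinguish three cases.
\begin{itemize}
\item \emph{Darbouxian}: $DU=-F_yU$ has a solution $U\neq0$ with $U^k\in K$. We take $k\geq1$ minimal.
\item \emph{Liouvillian}: the equation is not Darbouxian, and $DR+F_yR=-F_{yy}$ has a solution $R\in K$. Then $R=U_y/U$ for a transcendental integrating factor $U$.
\item \emph{Non-integrable}: all other equations. By \cite{Singer}, these are the ones with no Liouvillian first integral. They form the Riccati and differentially transcendental cases of \cite{Combot}.
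\end{itemize}

Let $y(x,h)$ be a general solution, taken as a germ at a generic point with $\partial_hy\neq0$, and let
$$I(x,h)=\int G(x,y(x,h))\,dx,\qquad G\in K.$$
Let $\cM$ be the field of meromorphic germs in $h$. We call $I$ \emph{differentially algebraic} if $I,\partial_hI,\partial_h^2I,\dots$ are algebraically dependent over $\mathbb L=\cM(x,y,\partial_hy,\dots)$. This depends neither on the choice of primitive nor on the parameter. A \emph{telescoper} is a relation
$$P(\partial_h)I=(\partial_hy)^{\deg P}H(x,y),\qquad P\in\C[s]\setminus\{0\},\quad H\in K,$$
for a suitable primitive $I$. In the first two cases $h$ is normalized by $\partial_hy=1/U$, and in the third $P$ is $1$ or $s$. We call $G$ \emph{elementary} if $G=DH+\sum c_iDf_i/f_i$ with $H,f_i\in K$ and $c_i\in\C$.

Theorem 1 of \cite{Combot} states that a differentially algebraic integral has a telescoper, and gives the shape of $P$. It does not say which $G$ occur. Theorem 2 of \cite{Combot} finds telescopers within given bounds on order and degree, and the bounds are removed there only for $y=\ln x$. We address both points.

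In the Liouvillian case, a theorem of Cousin and Pereira \cite{CP} gives algebraically independent $t,z\in K$, with $\C(t)$ algebraically closed in $K$, such that
\begin{equation}\label{lin}
Dz=(a(t)z+b(t))\,Dt,\qquad a,b\in\C(t).
\end{equation}
Let $\mathrm{tr}$ be the trace from $K$ to $\C(t,z)$, divided by the degree. Let $\pi(G)\in\C(t)[z]$ be the polynomial part in $z$ of $\mathrm{tr}(G/Dt)$.

In the Darbouxian case, let $q$ be the product of the Darboux polynomials, the denominators of $F$ and $G$, and the numerator and denominator of $U^k$. With an indeterminate $s$, put
$$A=\C[x,y,1/q][U],\qquad N=A\otimes_\C\C(s),\qquad \cH=N/\big(DN+(U^{-1}\partial_y-s)N\big).$$

\begin{thm}\label{thm1}
The integral $I$ is differentially algebraic if and only if the following holds.
\begin{itemize}
\item In the non-integrable case: $G-cF_y$ is elementary for some $c\in\C$. Equivalently, up to a function of $h$,
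$$I=H+\sum c_i\ln f_i+c\ln\partial_hy .$$
The constant $c$ is unique, and $I$ has a telescoper if and only if $c=0$.
\item In the Liouvillian case: $G-\pi(G)Dt$ is elementary. Then $I$ has the telescoper $P=s^j$ with $j=1+\max(0,\deg_z\pi(G))$.
\item In the Darbouxian case: the class of $G$ vanishes in $\cH$, which has finite dimension over $\C(s)$. Then $I$ has a telescoper.
\end{itemize}
\end{thm}

The term $\ln\partial_hy=\int F_y\,dx$ is missing from \cite[Theorem 1]{Combot}, whose third item therefore fails for every non-integrable equation. Example 1 checks this directly. The reason is that a change of parameter preserves $I$ only up to a function of $h$.

In Section \ref{darb} we attach to \eqref{ode} a space $W$ of divisor classes. It has dimension $0$ or $1$ and is computed by linear algebra. We call \eqref{ode} \emph{exceptional} if it is non-integrable and $W\neq0$. This is decidable, and it requires a dicritical singularity.

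\begin{thm}\label{thm2}
The algorithm \underline{\sf DecideTelescoper} takes $F,G_1,\dots,G_m\in\Qb(x,y)$ as input, with no bound, initial point or integrating factor. If \eqref{ode} is not exceptional, it computes the space of all $c\in\C^m$ for which the integral of $\sum c_iG_i$ is differentially algebraic. It also computes a basis of the subspace where a telescoper exists, with a minimal telescoper for each basis vector.

If \eqref{ode} is exceptional, it does the same when given the Darboux polynomials. Conversely, the Darboux polynomials of a non-integrable equation can be computed from this output for one explicit list $G_1,\dots,G_m$.
\end{thm}

Thus the exception can be removed if and only if a form of the Poincar\'e problem can be solved. We do not solve it. By Theorem \ref{thm1}, the exception concerns only integrals that are elementary up to a multiple of $\ln\partial_hy$.

Elementary integration is known to be decidable in transcendental Liouvillian extensions and in certain other monomial extensions \cite{Bronstein,Raab}. Section \ref{poles} treats an arbitrary $F$ with known Darboux polynomials. The recent complete reduction of \cite{Chen} constructs telescopers, for a discrete parameter, in transcendental Liouvillian extensions, and it too needs an order bound. Our algorithm relies on the work of Cousin, Lins Neto and Pereira \cite{CLP} to detect integrating factors, and on Oaku and Takayama \cite{OT} to compute $\cH$. Unlike \cite{Combot}, we give no complexity estimate.

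\section{Structure Theorem}

We use the following facts about a differential field $\Bbbk$ of characteristic zero. Suppose that $Dw\in\Bbbk\setminus D\Bbbk$, or that $Dw/w\in\Bbbk$ has no non-zero integer multiple which is a logarithmic derivative in $\Bbbk$. Then $w$ is transcendental over $\Bbbk$, and $\Bbbk(w)$ has no new constants \cite[Theorems 5.1.1, 5.1.2]{Bronstein}. Next, if primitives of elements of $\Bbbk$ add no constants and are algebraically dependent, then a non-trivial constant linear combination of them lies in $\Bbbk$ (Ostrowski's theorem, see \cite{Kolchin}).

The closed rational $1$-forms of the plane are the forms $\alpha=dH+\sum c_idf_i/f_i$. So $G$ is elementary if and only if $G=\alpha(D)$ for such an $\alpha$. Writing $\alpha=G\,dx+H(dy-F\,dx)$, this becomes
\begin{equation}\label{elem}
G_y=DH+F_yH\quad\hbox{for some }H\in K .
\end{equation}
Hence $F_y$ is not elementary in the non-integrable case. Moreover $\alpha$ is unique outside the Darbouxian case.

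Let $y_1,y_2,\dots$ be indeterminates, $J_n=K(y_1,\dots,y_n)$ and $J=\bigcup J_n$. Put $y_0=y$ and define derivations of $J$ by
$$\delta x=0,\qquad \delta y_n=y_{n+1},\qquad Dy_n=\delta^nF,$$
$$e_mK=0,\qquad e_my_n=n(n-1)\cdots(n-m)\,y_{n-m}\quad(m\geq0).$$
With $e_{-1}=\delta$, one checks on generators that $[e_i,e_j]=(i-j)e_{i+j}$. We have $[D,\delta]=0$. By induction on $m$, the derivation $[D,e_m]$ commutes with $\delta$ and kills $x,y$, so it is zero.

An element $w$ has \emph{weight} $j$ if $e_0w=jw$. The elements of weight $j$ in $J_1$ form $y_1^jK$. An element killed by all $e_m$, $m\geq1$, lies in $J_1$, because $e_{p-1}=p!\,y_1\partial/\partial y_p$ on $J_p$ for $p\geq2$.

The next lemma recovers the classification of Casale \cite{Casale} in the form we need.

\begin{lem}\label{norm}
The parameter can be chosen so that the field $L=\C(x,y,\partial_hy,\dots)$ has $\C$ as its field of $D$-constants, and equals $K(U)$ in the Darbouxian case, $J_1$ in the Liouvillian case, and $J_2$ or $J$ in the non-integrable case. In the last two cases $[e_0,\partial_h]=\partial_h$ on $L$. In the last case also $[e_1,\partial_h]=2e_0$.
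\end{lem}

\begin{proof}
In the Darbouxian case, impose $U\partial_hy=1$ at $x=x_0$. It then holds for all $x$. The extension $K(U)$ is algebraic, so it has no new constants.

In the other cases $Dy_1=F_yy_1$ shows that $J_1$ has no new constants. For $n\geq2$ we have $D(y_n/y_1)\in J_{n-1}$. Let $n\leq\infty$ be the least index $\geq2$ with $D(y_n/y_1)\in DJ_{n-1}$, and put $J_\infty=J$. By the facts recalled above, $J_{n-1}$ has no new constants, and $y_i\mapsto\partial_h^iy$ embeds it in the field of germs, for any parameter. This settles $n=\infty$.

If $n<\infty$, there is a $D$-constant $\sigma\in y_n/y_1+J_{n-1}$. The elements $e_0\sigma-(n-1)\sigma$ and $e_m\sigma$, $m\geq1$, are $D$-constants in $J_{n-1}$, so they lie in $\C$. After adding a constant to $\sigma$, it has weight $n-1$. Then $e_m\sigma$ has weight $n-1-m$, so it vanishes for $m\geq1$, $m\neq n-1$. On the other hand $e_{n-1}\sigma=n!$. Since $[e_1,e_{n-2}]=(3-n)e_{n-1}$, this forces $n\leq3$.

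For $n=2$ we have $\sigma=y_2/y_1+Ry_1$ with $R\in K$, and $D\sigma=0$ reads $DR+F_yR=-F_{yy}$. So $n=2$ is exactly the Liouvillian case.

For $n=2,3$, choose $y(x_0,h)$ to solve the differential equation $\sigma=0$. Then $\sigma$ vanishes for all $x$, so $L=J_{n-1}$, and $\partial_h$ acts on it as $\delta-y_1\sigma\,\partial/\partial y_{n-1}$. The correction term raises weights by one, and for $n=3$ it commutes with $e_1$. This gives the stated relations.
\end{proof}

From now on $\delta$ denotes the derivation $\partial_h$ of $L$.

\begin{lem}\label{tors}
The integral $I$ is differentially algebraic if and only if $P(\delta)G\in DL$ for some non-zero $P\in\C[s]$.
\end{lem}

\begin{proof}
The relation $P(\delta)G=D\tilde H$ means that $P(\partial_h)I-\tilde H\in\cM$, which proves sufficiency. This remainder can be removed by changing the primitive.

Conversely, Ostrowski's theorem gives $\sum a_i\delta^iG=D\tilde H$, with $\tilde H\in\mathbb L$ and $a_i\in\cM$ not all zero. The ring $B=L\otimes_\C\cM$ has no proper non-zero $D$-stable ideal. Indeed, take a non-zero element $\sum l_i\otimes m_i$ of such an ideal with the fewest terms and $l_1=1$. Its derivative is shorter, hence zero, so the element lies in $\cM$.

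Therefore $B$ embeds in $\mathbb L$, which is its fraction field. The ideal $\{w\in B: w\tilde H\in B\}$ is non-zero, and it is $D$-stable because $D\tilde H\in B$. So $\tilde H\in B$. Now apply a $\C$-linear form $\cM\to\C$ which does not kill all the $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Outside the Darbouxian case, $e_0$ acts on $L/DL$, and $\delta^jG$ has weight $j$. Non-zero vectors of distinct weights are independent. So the condition of Lemma \ref{tors} becomes $\delta^jG=D\tilde H$ for some $j\geq1$. As $e_0\tilde H-j\tilde H\in\C$, we may take $\tilde H$ of weight $j$.

\medskip\noindent
\textbf{The non-integrable case.} The commutation relations give $e_1\delta^jG=j(j-1)\delta^{j-1}G$. So we can lower $j$ to $1$, and $y_1G_y=D\tilde H$ with $\tilde H$ of weight $1$. For $m\geq1$, the element $e_m\tilde H$ is a constant of weight $1-m$. Thus $e_1\tilde H=2c$ with $c\in\C$, and $e_m\tilde H=0$ for $m\geq2$.

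It follows that $\tilde H-cy_2/y_1$ is killed by all $e_m$, $m\geq1$, and so equals $y_1H$ with $H\in K$. Since $D(y_2/y_1)=F_{yy}y_1$, we obtain
$$\partial_y(G-cF_y)=DH+F_yH.$$
By \eqref{elem}, $G-cF_y$ is elementary. The converse follows from $D\ln y_1=F_y$. The constant $c$ is unique because $F_y$ is not elementary. Finally, by \eqref{elem}, a telescoper $1$ or $s$ exists if and only if $G$ is elementary.

\medskip\noindent
\textbf{The Liouvillian case.} We first justify \eqref{lin}. By \cite[Theorem A]{CP}, the foliation is either defined by a closed rational form on a finite cover, or is the rational pull-back of a Riccati equation with an algebraic solution. The first possibility is the Darbouxian case, as one sees by taking the norm of the integrating factor. A Riccati equation with two algebraic solutions is also defined by a closed form on a cover. So our Riccati equation has a rational solution, and sending it to infinity makes the equation linear. By L\"uroth's theorem the base curve is rational, and we can take $\C(t)$ algebraically closed in $K$.

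Put $D_0=D/Dt$, $g=G/Dt$ and $\delta'=\delta-(\delta t)D_0$. The commuting derivations $D_0,\delta'$ are the partial derivatives in the coordinates $(t,h)$. The element $u=\delta'z\in y_1K^*$ satisfies $D_0u=au$. So $\delta'u/u$ is a constant of weight $1$, and $\delta'u=0$. Hence $\delta'^j=u^j\partial_z^j$ on $K$. The function $\varepsilon=\exp\int a\,dt$ is transcendental, since otherwise some $u^n/\varepsilon^n$ would be a constant in $L$ of non-zero weight.

By induction $\delta'^jI-\delta^jI\in L$. So $\delta^jG\in DL$ is equivalent to $u^j\partial_z^jg\in D_0L$. For $j\geq1$, taking a primitive $u^jH$ of weight $j$, this reads
\begin{equation}\tag{$T_j$}
\partial_z^jg=D_0H+jaH\quad\hbox{for some }H\in K.
\end{equation}
Equivalently, the form $\varepsilon^{j-1}\big(\partial_z^{j-1}g\,dt+H(dz-(az+b)dt)\big)$ is closed. Thus $(T_1)$ defines the space $\mathcal E$ of those $g$ for which $G$ is elementary. We claim that
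\begin{equation}\label{claim}
(T_j)\iff g\in\mathcal E+\{Q\in\C(t)[z]:\deg_zQ<j\}.
\end{equation}
The implication from right to left follows from $\partial_zD_0=(D_0+a)\partial_z$.

Assume $(T_j)$ with $j\geq2$. After restriction to suitable Zariski open sets, the fibres of $t$ form a locally trivial family of affine curves. Closedness says that $\varepsilon^{j-1}[H\,dz]$ is a flat section of its Gauss--Manin connection. This connection is regular \cite[II.7]{Del70}, and its rank one local subsystems have finite monodromy. For the cohomology of the completed fibres this is \cite[4.2.8]{Del71}, and on residues the monodromy acts by permutations. So $[H\,dz]\neq0$ would make $\varepsilon$ algebraic. (Picard--Fuchs equations play a similar role in \cite{CP}.) Hence $H=\partial_zH_1$ with $H_1\in K$, and
$$\partial_z^{j-1}g-D_0H_1-(j-1)aH_1$$
is killed by $\partial_z$. It is therefore some $c(t)\in\C(t)$. Then $g-c(t)z^{j-1}/(j-1)!$ satisfies $(T_{j-1})$, and \eqref{claim} follows by induction.

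Let $p(g)$ be the polynomial part of $\mathrm{tr}\,g$. The map $p$ fixes $\C(t)[z]$, and we check that $p(\mathcal E)\subset\mathcal E$. The trace of a closed form is a closed form $dH+\sum c_idf_i/f_i$ with $H\in\C(t,z)$ and $f_i\in\C(t)[z]$. The derivation $D_0$ preserves polynomials and proper fractions in $z$, and $D_0f_i/f_i$ has degree at most $0$. So $p(\mathcal E)\subset D_0\C(t)[z]+\C(t)\subset\mathcal E$. Therefore $g\in\mathcal E+\C(t)[z]$ if and only if $g-p(g)\in\mathcal E$. This is the stated criterion, and \eqref{claim} gives the order.

\medskip\noindent
\textbf{The Darbouxian case.} Here $\delta=U^{-1}\partial_y$. The automorphism $U\mapsto\zeta U$, $\zeta^k=1$, commutes with $D$ and sends $\delta$ to $\zeta^{-1}\delta$. So the minimal $P$ in Lemma \ref{tors} satisfies $P(\zeta s)=\zeta^{\deg P}P(s)$. Projecting on an eigenspace, we can take $\tilde H\in U^{-\deg P}K$, which gives a telescoper.

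The smooth surface $V=\operatorname{Spec}A$ contains no invariant curve, so $D$ raises the order of every pole on $V$. Hence $A\cap DL=DA$. The map $\sum a_is^i\mapsto\sum\delta^ia_i$ identifies $A[s]/(DA[s]+(\delta-s)A[s])$ with $A/DA$, on which $s$ acts as $\delta$. Consequently
$$\cH=(A/DA)\otimes_{\C[s]}\C(s).$$
The class of $G$ vanishes in $\cH$ exactly when it is torsion in $A/DA$, which is the condition of Lemma \ref{tors}.

Embed $V$ in $\mathbb A^4$ by $(x,y,1/q,U)$, with ideal $\mathfrak a$. Extend $D,\delta$ to polynomial vector fields $\tilde D,\tilde\delta$. Let $\mathcal D$ be the Weyl algebra of $\mathbb A^4$ over $\C(s)$, and consider the right module
\begin{equation}\label{holo}
M=\mathcal D/\big(\mathfrak a\mathcal D+\tilde D\mathcal D+(\tilde\delta-s)\mathcal D\big).
\end{equation}
Since $D,\delta$ span the tangent spaces of $V$, the characteristic variety of $M$ lies in the conormal bundle of $V$. So $M$ is holonomic. Applying operators to the function $1$ identifies $M/\sum M\partial_i$ with $\cH$. This space has finite dimension by Bernstein's theorem (see \cite{OT}).
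\end{proof}

\section{Algorithms}

The input now has coefficients in $\Qb$. The objects we look for satisfy algebraic conditions once their degrees are fixed. So if one exists over $\C$, one exists over $\Qb$ and can be found by enumeration.

\subsection{Rational and elementary integrals}\label{poles}

We recall some facts from \cite[Chapters 1, 2]{Brunella}. A computable sequence of blow-ups $X\to\mathbb P^2$ makes all singularities of the foliation \emph{reduced}. This means that the eigenvalues of a local generator $v$ are not both zero, and that their ratio is not a positive rational number. A reduced singularity has exactly two formal separatrices, which are smooth and transverse. Blowing it up gives an invariant curve with two reduced singularities, one for each separatrix.

\begin{prop}\label{rat}
Given the Darboux polynomials and $G_1,\dots,G_m$, one can compute all $(c,H)\in\C^m\times K$ with $DH=\sum c_iG_i$.
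\end{prop}

\begin{proof}
It is enough to bound the polar divisor of $H$ on $X$, since linear algebra then applies.

Let $\Delta$ be the sum of the polar divisors of the $G_i$ and twice that of $x$. As $v=v(x)D$, we have $v(H)\in\cO(\Delta)$. Along a non-invariant curve $v$ raises the order of a pole, so $\Delta$ bounds the poles of $H$ there.

Let $S$ be the union of the invariant curves of $X$, which is known. After further blow-ups of singular points, the components of $S$ are smooth, and no non-invariant component of $\Delta$ contains a singular point. The latter can be achieved because a non-invariant branch has finite contact with the separatrices. Let $n_C\geq0$ be the pole order of $H$ along a component $C$ of $S$. Let $\beta$ be the largest coefficient of $\Delta$ plus the largest Milnor number of a singularity. Call $C$ \emph{large} if $n_C>\beta$.

\medskip\noindent
\textbf{Singular points of a large curve.} Let $p$ be a singular point on a large curve $C=\{\eta=0\}$, and put $n=n_C$. If $p$ lies on a second component $C'$ of $S$, take $C'=\{\xi=0\}$ and $n'=n_{C'}$. Otherwise put $n'=0$. Then $\xi^{n'}\eta^nH$ is regular at $p$.

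Write $v=v_1\partial_\xi+\eta v_2\partial_\eta$ and $u(\xi)=(\eta^nH)|_{\eta=0}\neq0$. The coefficient of $\eta^{-n}$ in $v(H)$ vanishes, so
$$u'/u=n\,v_2(\xi,0)/v_1(\xi,0).$$
The eigenvalues at $p$ are $\partial_\xi v_1(p)$ and $v_2(p)$. If the first vanished, $u'/u$ would have a multiple pole, which is impossible.

Suppose the second vanishes. In formal coordinates, and up to a unit, $v=\xi\partial_\xi+\eta^{r+1}w(\eta)\partial_\eta$, where $w(0)\neq0$ and $r+1$ is the Milnor number. Then $u$ is a non-zero constant, and the coefficient of $\xi^0\eta^{r-n}$ in $v(H)$ is $-nu\,w(0)\neq0$. This contradicts $n>\beta$.

So the ratio $\lambda=v_2(p)/\partial_\xi v_1(p)$ is finite and non-zero, and $\operatorname{ord}_pu=n\lambda$. Thus $\lambda$ is rational, hence negative. Since $\operatorname{ord}_pu\geq-n'$, the curve $C'$ exists and
\begin{equation}\label{propag}
n_{C'}\geq|\lambda|\,n_C .
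\end{equation}
If $C'$ is also large, the same argument for $C'$ gives equality. In that case $\xi^{n'}\eta^nH$ is a unit at $p$.

\medskip\noindent
\textbf{Propagation.} Let $Y$ be a connected component of $S$, with $\nu$ irreducible components. Let $\tau\geq1$ be an upper bound for the numbers $|\lambda|^{\pm1}$, over the negative rational eigenvalue ratios on $Y$. Either all $n_C\leq\beta\tau^\nu$ on $Y$, and we are done, or by \eqref{propag} all components of $Y$ are large.

In the second case the equalities in \eqref{propag} give $\sum_{C\subset Y}n_CC=nZ$. Here $Z=\sum z_CC$ has coprime positive coefficients, which are computed from the eigenvalue ratios alone. It remains to bound the integer $n$, and we may assume $n>\beta$.

We claim that $H$ defines a generator of $\cO(nZ)/\cO(\beta Z)$. At a singular point of the foliation on $Y$, we have seen that $H$ generates $\cO(nZ)$. At a regular point, choose coordinates with $v=\partial_\xi$ and $Y=\{\eta=0\}$, and expand $H=\sum u_i(\xi)\eta^i$ with $u_i$ meromorphic. For $i<-\beta$ we have $u_i'=0$, so $\sum_{i<-\beta}u_i\eta^i$ generates $\cO(nZ)$. These local generators differ by sections of $\cO(\beta Z)$, which proves the claim. Thus $\cO(nZ)$ is trivial on the scheme $(n-\beta)Z$.

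\medskip\noindent
\textbf{A fibration.} In particular $\cO(Z)|_Y$ has finite order $\kappa$, dividing $n$. We bound $\kappa$ by the method of Risch \cite{Risch}. The group $\Pic^0(Y)$ is a semi-abelian variety over a number field. At a prime of good reduction, reduction is injective on torsion of order prime to the residue characteristic. Take two such primes with different characteristics. The product $\kappa_0$ of the orders of the two finite groups is then a computable bound for $\kappa$.

Assume $n\geq\beta+\kappa_0$. Then $\cO(\kappa Z)$ is a torsion element of the kernel of $\Pic(\kappa Z)\to\Pic(Y)$. The global units of $Y$ are constants, so this kernel is $H^1(1+\mathcal N)$, where $\mathcal N$ is the nilradical of $\cO_{\kappa Z}$. The logarithm identifies it with the vector space $H^1(\mathcal N)$, which has no torsion. So $\cO(\kappa Z)$ is trivial on $\kappa Z$.

As $H^1(X,\cO)=0$, a generator lifts to a global section $f$ of $\cO(\kappa Z)$. This is a morphism $f:X\to\mathbb P^1$ with $f^*\infty=\kappa Z$. (The step is a simple case of an argument of Neeman \cite{Neeman}.) Since $Y$ is connected, $Z$ is primitive and $\kappa$ is minimal, the Stein factorization of $f$ is trivial. So $f$ has connected fibres, and the functions with poles only on $Y$ form $\C[f]$.

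We therefore compute $H^0(X,\cO(jZ))$ for $j\leq\kappa_0$. If these spaces contain only constants, then $n<\beta+\kappa_0$. Otherwise, whenever $n\geq\beta+\kappa_0$, the first non-constant element gives $f$ and $\kappa$.

Fix $i$ with $i\kappa\geq\beta$ and assume $n>i\kappa$. By the claim, $H/f^i$ defines a section of $\cO((n-i\kappa)Z)/\cO$. It lifts to a global section, which is a polynomial in $f$. So $H=Q(f)+H_1$, where $\deg Q=n/\kappa$ and $H_1$ has a pole of order at most $i\kappa z_C$ along each $C\subset Y$.

The field $v$ does not raise pole orders along $C$. Hence $Q'(f)v(f)=v(H)-v(H_1)$ also has a pole of order at most $i\kappa z_C$. Finally $v(f)\neq0$, as there is no rational first integral. This gives the computable bound
$$n\leq(i+1)\kappa+\operatorname{ord}_C(v(f))/z_C.\qedhere$$
\end{proof}

\begin{cor}\label{corelem}
Given the Darboux polynomials, one can compute the space of $c\in\C^m$ for which $\sum c_iG_i$ is elementary, together with the integrals.
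\end{cor}

\begin{proof}
Write $\sum c_iG_i=DH+\sum c'_jDf_j/f_j$ with distinct irreducible polynomials $f_j$ and $c'_j\neq0$. Suppose $f_j$ is not a Darboux polynomial and does not divide $F_0$. Along $f_j=0$, the term $Df_j/f_j$ has a simple pole, while $DH$ has no pole or a multiple one. So $f_j$ divides the denominator of some $G_i$. The $f_j$ thus lie in a known finite list, and we apply Proposition \ref{rat} to the $G_i$ and the $Df_j/f_j$.
\end{proof}

\subsection{Integrating factors}\label{fact}

For a foliation of $\mathbb P^2$ without rational first integral, \cite[Section 1.2]{CLP} gives an algorithm which decides whether there is an integrating factor $U_1$ with $dU_1/U_1$ rational, and finds one if so. It remains to separate the first two cases, which we do as in \cite{Combot}.

The function $U_1$ is algebraic if and only if $dU_1/U_1$ has simple poles on $\mathbb P^2$ with rational residues. Suppose that it is not, and that the equation is nevertheless Darbouxian. Put $R_1=\partial_yU_1/U_1$. Then $R_1-U_y/U$ is a non-zero rational integrating factor, so it is proportional to $U$. Its inverse $w$ satisfies
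$$Dw=F_yw,\qquad w_y+R_1w=1.$$
Conversely, a rational solution $w$ gives the integrating factor $1/w$. The rational solutions of a linear system which prescribes all first derivatives are computed by \cite{BCEW}. So the case is decidable. In the Liouvillian case we then find $t,z,a,b$ by enumeration.

\subsection{Darboux polynomials}\label{darb}

Darboux polynomials of bounded degree can be computed \cite{Cheze}, so a degree bound suffices. The use of logarithmic forms in the next proof comes from \cite{CLP}, where they produce an invariant curve of small degree.

\begin{prop}\label{darbint}
In the Darbouxian and Liouvillian cases, all Darboux polynomials can be computed. In the Darbouxian case, let $q_0$ be the product of the distinct irreducible factors of $F_0$ and of the numerator and denominator of $U^k$. Then a Darboux polynomial divides $q_0$ or has degree at most $k(\deg q_0+d-1)$.
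\end{prop}

\begin{proof}
In the Liouvillian case, consider an invariant curve which is not a pole of $F,t,z,a(t),b(t)$ or a zero of $Dt$. It maps to the graph of an algebraic solution of $z'=az+b$. Since $\exp\int a\,dt$ is transcendental, there is at most one such solution. It is therefore rational and computable, and we get a finite list of candidates.

In the Darbouxian case, put $V_0=\operatorname{Spec}\C[x,y,1/q_0][U]$. The closed form $\omega=U(dy-F\,dx)$ is not exact, so its class in $H^1(V_0,\C)$ is non-zero. Let $f\nmid q_0$ be a Darboux polynomial, and let $C$ be the normalization of a curve of $V_0$ above $f=0$. As $\omega$ vanishes on $C$, the map $H_1(C,\Q)\to H_1(V_0,\Q)$ is not onto.

Quasi-Albanese maps induce isomorphisms on $H_1(\cdot,\Q)$, see \cite{Iitaka}. So the cokernel $\mathbb G$ of $\mathrm{Alb}(C)\to\mathrm{Alb}(V_0)$ is a non-zero semi-abelian variety. The induced map $V_0\to\mathbb G$ is non-constant, and it is constant on $C$. It is not constant along all solutions, as there is no algebraic first integral. Hence some invariant form of $\mathbb G$ pulls back to a form $\omega'$ with $\omega'(D)\neq0$ and $\omega'|_C=0$. This form has logarithmic poles on the boundary of $V_0$.

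The field $q_0F_0D$ is tangent to $q_0=0$. Along the line at infinity, it is a tangent field times a function with a pole of order at most $\deg q_0+d-1$. These properties persist on the cyclic cover. So the norm of $\omega'(q_0F_0D)$ is a non-zero polynomial of degree at most $k(\deg q_0+d-1)$, and it is divisible by $f$.
\end{proof}

Now let $X$ be the minimal reduction of singularities. Let $\mathcal K$ and $\mathcal N^*$ be the cotangent and conormal bundles of the foliation, and let $\mathcal I$ be the ideal generated locally by the components of $v$. There is an exact sequence \cite[Chapter 2]{Brunella}
$$0\to\mathcal N^*\to\Omega^1_X\to\mathcal I\mathcal K\to0.$$
We define $W$ as the kernel of the composite map
$$\rho:\Pic(X)\otimes\Q\xrightarrow{\ c_1\ }H^1(X,\Omega_X^1)\to H^1(X,\mathcal I\mathcal K).$$
A line and the exceptional curves generate $\Pic(X)$, so $\rho$ and $W$ are computed by linear algebra in \v Cech cohomology. The next proof adapts Bott's vanishing argument and the residue computation behind the Camacho--Sad formula.

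\begin{prop}\label{darbW}
We have $\dim W\leq1$. The classes of the irreducible invariant curves of $X$ lie in a computable finite union of translates of $W$. In particular, if $W=0$, all Darboux polynomials can be computed.
\end{prop}

\begin{proof}
The classes in $W$ come from $H^1(X,\mathcal N^*)$. The wedge product of two sections of $\mathcal N^*$ is zero, so $W$ is totally isotropic. The Hodge index theorem gives $\dim W\leq1$.

Let $C$ be an invariant curve with local equations $f_i$. The restrictions of the forms $df_i/f_i$ to the foliation are regular local sections of $\mathcal K$. Their differences form a cocycle representing $\rho(C)$. So, up to sign, $\rho(C)$ is the coboundary of the section of $\mathcal K/\mathcal I\mathcal K$ given by $v(f_i)/f_i$ modulo $\mathcal I$.

This section is supported on the singular points. At each of them it depends only on which of the two separatrices lie in $C$, because $v(w)/w\in\mathcal I$ for a unit $w$. It is computed from finite jets of the separatrices. Thus $\rho(C)$ lies in a computable finite set.
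\end{proof}

A class in $W$ is orthogonal to every invariant curve, since $\mathcal N^*$ pulls back to zero on its normalization. If all exceptional curves are invariant, such a class is an isotropic multiple of the class of a line, so it is zero. Thus $W=0$ in the non-dicritical case, where Carnicer \cite{Carnicer} gave an explicit degree bound.

\subsection{Telescoper search}

\noindent\underline{\sf DecideTelescoper}\\
\textsf{Input:} $F,G_1,\dots,G_m\in\Qb(x,y)$, and the Darboux polynomials if \eqref{ode} is exceptional.\\
\textsf{Output:} The spaces and telescopers of Theorem \ref{thm2}.
\begin{enumerate}
\item Determine the case as in Section \ref{fact}. Compute $U$ in the Darbouxian case, and $R,t,z$ in the Liouvillian case.
\item Unless they are given, compute the Darboux polynomials by Proposition \ref{darbint} or \ref{darbW}.
\item In the non-integrable case, compute all $(c,c_0)$ for which $\sum c_iG_i-c_0F_y$ is elementary. Those with $c_0=0$ have a telescoper.
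\item In the Liouvillian case, compute all $c$ for which $\sum c_i(G_i-\pi(G_i)Dt)$ is elementary.
\item In the Darbouxian case, include the denominators of all $G_i$ in $q$. Compute a basis of $\cH$, and all $c$ for which $\sum c_iG_i$ vanishes in $\cH$.
\item For each vector of a basis of the space where a telescoper exists, find a telescoper by enumeration. Remove linear factors from $P$ as long as possible.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm1}, steps 3--5 describe the required spaces. Steps 3 and 4 are effective by Corollary \ref{corelem}.

For step 5 we use the integration algorithm of \cite{OT}. Given a presentation of a holonomic module $M$ over a computable field of characteristic zero, it computes a basis of $M/\sum M\partial_i$. We apply it to \eqref{holo} over $\Qb(s)$. The coordinates of $G_i$ in this basis are found by enumerating the elements of $DN+(\delta-s)N$. The constant linear relations among these coordinate vectors are then found by linear algebra.

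In step 6 the enumeration stops, because a telescoper exists, and the minimal telescoper divides it. Suppose $P(\delta)G=D\tilde H$ and $P=(s-\lambda)P_1$. If $P_1(\delta)G=Dw$, then $(\delta-\lambda)w-\tilde H$ is a constant $c$. So the factor can be removed if and only if the system
$$Dw=P_1(\delta)G,\qquad(\delta-\lambda)w=\tilde H+c,\qquad Dc=\delta c=0$$
has a solution. In the Darbouxian case we write $w$ in the basis $1,U,\dots,U^{k-1}$. In the other cases we can take $P=s^j$, $\lambda=c=0$ and $w\in y_1^{j-1}K$. The system prescribes all first derivatives of finitely many rational unknowns, so it is solved by \cite{BCEW}.

For the converse, let \eqref{ode} be non-integrable, and take the list $x^iy^j/F_0$ with $i+j\leq d-1$. The output gives a basis of the elementary elements of its span. We find the corresponding closed forms $\alpha_1,\dots,\alpha_r$ by enumeration. If $f$ is a Darboux polynomial, then $Df/f$ is an elementary element of this span. By uniqueness of the closed form, $df/f$ is a linear combination of the $\alpha_i$. So $f$ divides one of their denominators.
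\end{proof}

\section{Application to planar systems solving}

In \cite{Combot}, a system $\dot x=A_1(x,y)$, $\dot y=A_2(x,y)$ without rational first integral is called \emph{solvable} if $y'=A_2/A_1$ has an integrating factor and $\int dx/A_1$ has a telescoper. The procedure given there finds the solution of a solvable system, but cannot prove that a system is not solvable.

\begin{cor}
Solvability is decidable for all systems with $A_1,A_2\in\Qb(x,y)$ and without rational first integral.
\end{cor}

\begin{proof}
Run step 1 of \underline{\sf DecideTelescoper}. In the non-integrable case the system is not solvable. Otherwise the equation is not exceptional, and Theorem \ref{thm2} applies to $G=1/A_1$.
\end{proof}

\section{Examples}

\noindent\textbf{Example} 1: $y'=x+y^2$, $G=2y$.\\
This is the Riccati form of the Airy equation. It has no algebraic solution, hence no Darboux polynomial. The integral $I=\ln\partial_hy$ satisfies $\partial_hy\,\partial_hI=\partial_h^2y$, so it is differentially algebraic.

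A telescoper $1$ or $s$ would give $DH+2yH=2$ with $H\in K$. Such an $H$ has no poles, so it is a non-zero polynomial. If $H$ has degree $n$ in $y$, with leading coefficient $H_n$, then $DH+2yH$ has leading term $(n+2)H_ny^{n+1}$. This is impossible. The same computation with $-2$ in place of $2$ shows that the equation is non-integrable. It is therefore a counterexample to \cite[Theorem 1]{Combot} as stated.

\medskip
\noindent\textbf{Example} 2: the first integral $\mathcal F=\ln x+\lambda\ln y+\mu\ln(x+y-1)$, with $1,\lambda,\mu$ linearly independent over $\Q$.\\
Here $U=\ell/(y(x+y-1))$ with $\ell=\lambda(x+y-1)+\mu y$, and the time integral has $G=1/U$. It is shown in \cite{Combot} that there is no telescoper, assuming Schanuel's conjecture and that $\lambda,\mu$ are algebraic. We remove both assumptions.

On an invariant curve other than the three lines, all residues of $d\mathcal F$ vanish. Then $x$ and $y$ have no zeros or poles on its completion, which is absurd. So we can take $q=xy(x+y-1)\ell$. Put $\nabla=d-s\,d\mathcal F\wedge$. For $w_1,w_2\in N$,
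$$\nabla(w_1\,d\mathcal F-w_2\,dx)=U\big(Dw_1+(\delta-s)w_2\big)\,dx\wedge dy .$$
If $G$ vanished in $\cH$, we would have $dx\wedge dy=\nabla\theta$ for a $1$-form $\theta$ with coefficients in $N$.

Subtracting $\nabla$ of a function, we may assume that $\theta$ has a logarithmic pole along $\ell=0$. Its residue $r$ satisfies $dr=s\,r\,d\mathcal F$ on this line. If $r\neq0$, then $dr/r$ has residue $s$ at $x=0$, which is impossible. So $\theta$ has poles only on the three invariant lines.

For generic $s$, Stokes' formula then says that $e^{-s\mathcal F}dx\wedge dy$ has integral zero over the regularized triangle $x,y>0$, $x+y<1$ (see \cite{AK}). But up to a non-zero factor this is the Dirichlet integral
$$\frac{\Gamma(1-s)\Gamma(1-\lambda s)\Gamma(1-\mu s)}{\Gamma(3-(1+\lambda+\mu)s)}\neq0.$$
By Theorem \ref{thm1}, the time integral is differentially transcendental.

\section{Conclusion}

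The differentially algebraic integrals are now characterized for every equation \eqref{ode}, and they are recognized without a priori bounds outside the exceptional class. One would like Theorem \ref{thm2} with no exception, and we have not proved this. By Proposition \ref{darbW}, what is missing is a bound on one number, the coefficient of a generator of $W$ in the class of an invariant curve. By Theorem \ref{thm2}, such a bound is both necessary and sufficient for linear families of integrands. We do not know whether the problem for a single integrand is easier. It would also be useful to replace the enumerations by explicit bounds, so that the polynomial time algorithm of \cite{Combot} could be run with them.

\end{document}
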